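\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\def\bR{\mathbb R}
\def\cM{\mathcal M}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\fh{\mathfrak h}
\def\dom{\operatorname{dom}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{The dynamical Casimir effect in arbitrary cavities with Robin boundary conditions: Unbounded particle creation and absence of periodic Hadamard states}
\author{Claude}
\date{Autonomous unpublished manuscript}
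\maketitle

\begin{abstract}
We study the Klein-Gordon field in a smooth compact cavity of any shape and dimension, with Robin or Dirichlet boundary conditions. The wall, or the Robin coefficient, undergoes a smooth pulse which is repeated with period $\tau$. The pulse may have any amplitude. We only ask that it be non-trivial and short compared with a light-crossing time. We prove that every interval of periods contains a set of positive measure on which the vacuum decays exponentially, the Floquet spectrum is absolutely continuous, and the number of particles grows at least linearly in every state. For these periods no periodic Hadamard state exists.

The proof rests on a result which does not require the field to be free. Consider a quantum field theory with discrete energy spectrum in which the observables of a small region, taken at all times, act irreducibly. Then any non-trivial local unitary operation, repeated with a Baire generic period, drives the time-averaged energy of every state to infinity.

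\medskip
\noindent{\bf 2020 MSC classes:} 81T20, 81T55, 81Q10, 35L20
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks what happens, over long times, to a quantum field enclosed by a wall which moves periodically. In spacetime dimension $d\geq2$, the field obeys
\begin{equation}\label{Eq: problem}
\begin{cases}
(\Box_g-m^2)u=0 &\text{in }\cM\doteq\bigcup_{t\in\bR}\{t\}\times\Sigma_t,\\
(\nabla_n+\kappa)u=0 &\text{on }\partial\cM,
\end{cases}
\end{equation}
where the domains $\Sigma_t$ are compact, $\partial\cM$ is timelike, $n$ is the inward unit normal and $\kappa\in C^\infty(\partial\cM;\bR)$. Dirichlet conditions are allowed as well.

Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ26} constructed the Robin propagators on globally hyperbolic spacetimes with timelike boundary and, under restrictions on the reflected rays, Hadamard states. Contini and Strohmaier \cite{CS26} obtained Hadamard states for Dirichlet conditions without such restrictions. Both constructions start from a static ground state and carry it through a region where the geometry changes. They leave open how far the state is driven from the vacuum, and whether anything replaces the ground state when the wall keeps moving. For a periodic motion the natural replacement would be a periodic Hadamard state.

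Particle creation by a moving wall is known as the dynamical Casimir effect \cite{Moo70,Dod20}. It has been observed in a superconducting circuit which realizes a time-dependent Robin condition \cite{Wil11}. For a massless field in $d=2$ the problem reduces to the iteration of a circle map, and both stable and unstable regimes are understood \cite{Coo93,DDG98,LP99}. No such reduction exists for $d\geq3$. There the predictions rest on expansions in the amplitude near selected resonances \cite{DK96,CDM01}. Rigorous growth results concern classical waves in specially designed configurations \cite{PR89,CPR09}. We know of no non-perturbative result on unbounded particle creation in a general cavity.

A broader expectation is that a periodically driven system with infinitely many degrees of freedom absorbs energy without bound \cite{DR14,LDM14}. General rigorous results mostly show that such heating is slow \cite{ADHH17}. Proofs that it occurs rely on the structure of particular models, such as the kicked rotator \cite{CG84}, resonant Schr\"odinger equations \cite{Mas22} or conformal drives \cite{WW18}.

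\medskip

We consider a static cavity, with Hamiltonian $H$ and vacuum $\Omega$, which is disturbed during a time interval $[0,L]$. We call the disturbance a \emph{pulse}. It is \emph{short} if some point of the cavity lies at a distance greater than $L/2$ from the region where the pulse acts. The pulse is implemented on Fock space by a unitary operator $S$. If it is repeated with period $\tau>L$, the evolution over one period is
\begin{equation}\label{Eq: Floquet}
T(\tau)\doteq e^{-i\tau H}S.
\end{equation}
We measure the decay of the vacuum by
\begin{equation}\label{Eq: gamma}
\gamma(\tau)\doteq\liminf_{n\to\infty}\Big(-\frac1n\log|\langle\Omega,T(\tau)^n\Omega\rangle|\Big).
\end{equation}
Our first main result says that there is no window of stable periods.

\begin{theorem}[\textit{cf.}, Theorem \ref{Thm: Casimir}]\label{Thm: intro 1}
For every cavity and every short, non-trivial pulse, the set $\{\gamma>0\}$ meets each interval of periods in a set of positive Lebesgue measure. If $\gamma(\tau)>0$, then $T(\tau)$ has purely absolutely continuous spectrum. Moreover, for every initial density matrix, the probability of finding more than $\gamma(\tau)n$ particles after $n$ pulses tends to $1$.
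\end{theorem}

The pulse need not be small or generic, and nothing is assumed about the billiard flow. Glancing rays, caustics and accumulating reflections are all allowed. Two consequences follow. Periodic Hadamard states fail to exist for these periods and for a dense $G_\delta$ set of periods (Corollary \ref{Cor: Hadamard}). Among all periodic motions with a phase of rest, short or not, those with at least linear particle creation are $C^\infty$-dense (Corollary \ref{Cor: dense}).

The mechanism is locality, and it also works for interacting theories.

\begin{theorem}[\textit{cf.}, Theorem \ref{Thm: heating}]\label{Thm: intro 2}
Let $H\geq0$ have compact resolvent. Let $\cA$ be a unital $*$-algebra of bounded operators whose time translates $e^{itH}\cA e^{-itH}$, $t\in\bR$, together act irreducibly. Let $S$ be a unitary operator, not a multiple of the identity, which commutes with $e^{itH}\cA e^{-itH}$ for all $t$ in some open interval. Then, for $\tau$ in a dense $G_\delta$ set and for every density matrix $\rho$,
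$$\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\operatorname{Tr}\big(H\,T(\tau)^k\rho\,T(\tau)^{-k}\big)=+\infty.$$
\end{theorem}

Here $\cA$ stands for the observables of a small region spacelike to the pulse. Both theorems derive from the following statement of operator theory, which is the main new tool.

\begin{theorem}[\textit{cf.}, Theorem \ref{Thm: dichotomy}]
Let $H\geq0$ have compact resolvent and let $S$ be unitary. If $e^{-i\tau H}S$ has an eigenvector of finite energy for every $\tau$ in an interval, then for some such $\tau$ it has an eigenvector in $\dom e^{\delta H}$, for some $\delta>0$.
\end{theorem}

To prove it we give $\tau$ a small negative imaginary part, which makes $T(\tau)$ compact. Its least damped spectral subspace depends holomorphically on $\tau$, and the corresponding projection becomes orthogonal on the real axis. Schwarz reflection continues it to the other side of the axis, which forces exponential decay in energy. A Reeh--Schlieder argument then shows that a local operation cannot map one such vector to another.

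Several ideas are borrowed. Complexifying a rotation parameter goes back to Herman \cite{Her83}, and the sum rule \eqref{Eq: sum rule} is an infinite-dimensional relative of the Herman--Avila--Bochi formula \cite{AB02}. Reflection across an interval on which an exponent vanishes comes from Kotani theory \cite{Kot84}; see \cite{BG15} for complex rotation numbers of circle maps. Baire category was used to exclude point spectrum in \cite{CG84,Gor94,RMS94}. The argument of Section \ref{Sec: local} follows \cite{RS61,Bor65}, and the frequency splitting in Appendix \ref{App: A} is a variant of that in \cite{CS26}.

The results have limits. We use the phase of rest in an essential way, so purely sinusoidal motions are not covered. Theorem \ref{Thm: intro 2} gives no rate. Finally, one cannot expect heating for all periods, since in $d=2$ Diophantine rotation numbers give stable motions \cite{DDG98,LP99}.

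\paragraph*{Synopsis --} Section \ref{Sec: setting} defines cavities and pulses. Section \ref{Sec: scattering} constructs $S$ and shows that it is local and non-trivial. Section \ref{Sec: Floquet}, which can be read independently, treats general operators of the form \eqref{Eq: Floquet} and proves the heating theorem. Section \ref{Sec: creation} returns to the Klein-Gordon field and proves Theorem \ref{Thm: intro 1} and its corollaries. The estimate on the Bogoliubov coefficients is proven in Appendix \ref{App: A}.

\section{Geometric setting}\label{Sec: setting}

We first describe the cavity at rest, and then the admissible motions. Scalar products are antilinear in the first entry.

\subsection{Static cavities}

Let $(\widehat\Sigma,h)$ be a Riemannian manifold without boundary, of dimension $d-1\geq1$. Set $g=-dt^2+h$ and let $m^2\in C^\infty(\widehat\Sigma;\bR)$. A general static metric is reduced to this form by a conformal rescaling, which only changes the functions $m^2$ and $\kappa$, see \cite[Sec. 3.2]{CDJ26}.

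\begin{assumption}\label{Ass: cavity}
The {\bf cavity} $\Sigma\subset\widehat\Sigma$ is a compact, connected domain with smooth, non-empty boundary. On $\partial\Sigma$ we impose either the Dirichlet condition or $(\nabla_n+\kappa_0)u=0$ with $\kappa_0\in C^\infty(\partial\Sigma;\bR)$. The corresponding self-adjoint realization of $-\Delta_h+m^2$ is strictly positive.
\end{assumption}

Let $\phi_j$ be a real orthonormal basis of eigenfunctions, with eigenvalues $\omega_j^2$, $0<\omega_1\leq\omega_2\leq\dots$. Set $u_j\doteq(2\omega_j)^{-1/2}e^{-i\omega_jt}\phi_j$. We identify a real solution $\sum_j(\xi_ju_j+\bar\xi_j\bar u_j)$ of the static problem with the vector $\xi$ in $\fh\doteq\ell^2$, and we write $\omega\doteq\operatorname{diag}(\omega_j)$.

Let $\cF$ be the bosonic Fock space over $\fh$, with vacuum $\Omega$, number operator $\cN$, Weyl operators $W(\xi)$ and Hamiltonian $H=d\Gamma(\omega)$. Since $\omega_1>0$ and $\omega_j\to\infty$, the operator $H$ has compact resolvent.

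\subsection{Pulses}

\begin{definition}\label{Def: pulse}
A {\bf pulse} of duration $L$ is a smooth isotopy $t\mapsto\Sigma_t$ of domains in $\widehat\Sigma$ such that $\cM=\bigcup_t\{t\}\times\Sigma_t$ has timelike boundary. In the Robin case it includes a function $\kappa\in C^\infty(\partial\cM;\bR)$. We require $\Sigma_t=\Sigma$ and $\kappa=\kappa_0$ for $t\notin(0,L)$. The pulse is {\bf trivial} if these identities hold for all $t$.
\end{definition}

\begin{definition}\label{Def: short}
A pulse is {\bf short} if there are a compact set $\Gamma\subset\widehat\Sigma$ and an interior point $x_0$ of $\Sigma$ such that
\begin{enumerate}
\item for all $t$, $\Sigma_t\setminus\Gamma=\Sigma\setminus\Gamma$ and $\kappa=\kappa_0$ on $\partial\Sigma\setminus\Gamma$;
\item the distance within $\Sigma$ from $x_0$ to $\Gamma\cap\Sigma$ is greater than $L/2$.
\end{enumerate}
\end{definition}

\begin{example}
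Take a Euclidean ball of radius $1$. A pulse acting on the whole wall and displacing it by at most $a<1$ is short if $L<2(1-a)$. A pulse with $L<4$ is short if it acts in a small enough neighbourhood of one boundary point.
\end{example}

For $\tau>L$, the \emph{periodically driven cavity} is obtained by starting a copy of the pulse at each time $n\tau$, $n\in\mathbb Z$. The intervals $(n\tau+L,(n+1)\tau)$ are its \emph{pauses}.

\section{The scattering operator of a pulse}\label{Sec: scattering}

We now quantize a single pulse and verify the hypotheses of Theorem \ref{Thm: intro 2}. The problem \eqref{Eq: problem} is well posed for smooth and for finite energy solutions, and it has finite propagation speed, see \cite[Sec. 3.1]{CDJ26} and Appendix \ref{App: A}.

Given a static solution $u_0$, let $u$ be the solution of \eqref{Eq: problem} equal to $u_0$ for $t\leq0$. Let $Ru_0$ be the static solution equal to $u$ for $t\geq L$. The map $R$ is symplectic, and we write
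$$Ru_k=\sum_j(\alpha_{jk}u_j+\beta_{jk}\bar u_j).$$

\begin{proposition}\label{Prop: implementation}
For every pulse and every $p\in\mathbb N$, $|\beta_{jk}|\leq C_p(\omega_j+\omega_k)^{-p}$. The map $R$ extends to a bounded, invertible symplectic map of $\fh$ whose antilinear part is trace class. There is a unitary operator $S$ on $\cF$, unique up to a phase, such that $SW(\xi)S^*=W(R\xi)$.
\end{proposition}

The proof is given in Appendix \ref{App: A}. The evolution of the periodically driven cavity from time $0$ to time $\tau$ is then $T(\tau)=e^{-i\tau H}S$.

For a short pulse, fix $\varepsilon>0$ and an open ball $\cO$ around $x_0$, in the interior of $\Sigma$, whose distance from $\Gamma\cap\Sigma$ exceeds $L/2+\varepsilon$. Let $\cA$ be the $*$-algebra generated by the Weyl operators of the static solutions with Cauchy data in $C_0^\infty(\cO)$ at time $0$. Then $\cA(t)\doteq e^{itH}\cA e^{-itH}$ corresponds to data in $C_0^\infty(\cO)$ at time $t$.

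\begin{proposition}\label{Prop: locality}
For a short pulse the following statements hold.
\begin{enumerate}
\item $S$ commutes with $\cA(t)$ for $|t-L/2|<\varepsilon$.
\item The algebras $\cA(t)$, $t\in\bR$, together act irreducibly on $\cF$.
\item If the pulse is non-trivial, $S$ is not a multiple of the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1.} A static solution with data in $\cO$ at such a time vanishes near $[0,L]\times\Gamma$. Extended by zero, it also solves \eqref{Eq: problem}. Hence it is fixed by $R$.

\emph{2.} It suffices to show that the solutions in question span a dense real subspace of $\fh$. A vector which is symplectically orthogonal to all of them is a static solution vanishing on $\bR\times\cO$. Its time average against $e^{i\omega_jt}$ is an eigenfunction vanishing on $\cO$. This is zero by elliptic unique continuation \cite{Aro57}, so the vector is zero.

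\emph{3.} Suppose that $S$ is a scalar, so that $R$ is the identity. Let $u_0$ be a smooth static solution and let $u$ be the corresponding solution of \eqref{Eq: problem}. Then $v\doteq u-u_0$ vanishes for $t\notin(0,L)$. By finite propagation speed, used forwards from $t=0$ and backwards from $t=L$, it vanishes on $\bR\times\cO$.

Let $\Sigma'$ be the component containing $\cO$ of the open set $\bigcap_t\mathring\Sigma_t$. The Fourier transform of $v$ in time solves $(-\Delta_h+m^2-s^2)\widehat v=0$ on $\Sigma'$ and vanishes on $\cO$. Hence $u=u_0$ on $\bR\times\Sigma'$.

Suppose that $\partial\Sigma'$ contains a point $x\in\mathring\Sigma$. Then $x\in\partial\Sigma_t$ for some $t$, and $u$ and $u_0$ have the same $1$-jet at $(t,x)$. Thus every smooth static solution satisfies the boundary condition of \eqref{Eq: problem} at $(t,x)$. This is impossible, because the $1$-jet of a solution at an interior point can be prescribed freely.

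Therefore $\Sigma'=\mathring\Sigma$ and $\Sigma\subset\Sigma_t$ for all $t$. Exchanging the roles of $u$ and $u_0$, we see that no point of $\partial\Sigma$ is interior to $\Sigma_t$. By connectedness $\Sigma_t=\Sigma$. In the Robin case it follows that $(\kappa-\kappa_0)u_0=0$ on the boundary. Take $u_0=\cos(\omega_1t)\phi_1$. If $\kappa\neq\kappa_0$, then $\phi_1$ has vanishing Cauchy data on an open part of $\partial\Sigma$, which contradicts unique continuation. So the pulse is trivial.
\end{proof}

\section{Floquet operators with a variable period}\label{Sec: Floquet}

In this section $H\geq0$ is any self-adjoint operator with compact resolvent on a Hilbert space $\cH$, and $S$ is any unitary operator. We set
$$Q\doteq\dom H^{1/2},\qquad q(x,y)\doteq\langle H^{1/2}x,H^{1/2}y\rangle.$$
Vectors in $Q$ have \emph{finite energy}. Vectors in $\dom e^{\delta H}$, for some $\delta>0$, are called \emph{analytic}.

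The function $T(\zeta)=e^{-i\zeta H}S$ is strongly continuous for $\Im\zeta\leq0$. For $\Im\zeta<0$ it is holomorphic in norm, and its values are compact contractions.

\subsection{Weak damping of a unitary operator}

Fix a unitary operator $U$ and set $U_\eta\doteq e^{-\eta H}U$ for $\eta>0$. We determine the part of the spectrum of $U_\eta$ within a distance $O(\eta)$ of the unit circle.

For $|\lambda|=1$ let $Q_\lambda\doteq Q\cap\ker(U-\lambda)$, and let $P_\lambda$ be the orthogonal projection onto its closure. The form $q$ is closed on $Q_\lambda$. It defines a self-adjoint operator $H_\lambda$ with compact resolvent in the range of $P_\lambda$.

\begin{definition}
A {\bf level} of $U$ is a pair $(\lambda,e)$, where $e$ is an eigenvalue of $H_\lambda$. We call $e$ its \emph{energy}.
\end{definition}

Eigenvectors of distinct levels are orthogonal, and sets of unit vectors of bounded energy are precompact. Hence only finitely many levels, counted with multiplicity, have energy below a given bound. The operator $U$ has a level if and only if it has an eigenvector of finite energy.

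\begin{lemma}\label{Lem: compactness}
Let $\eta_j\to0^+$, $z_j\to\lambda$ and $|z_j|=1+O(\eta_j)$. Let $x_j$ be bounded, let $f_j\to f$, and suppose that
$$(z_j-U_{\eta_j})x_j=\eta_jf_j.$$
Write $z_j=\lambda(1-\eta_jw_j)$. Along a subsequence, $x_j$ converges in norm to some $x\in Q_\lambda$, and
\begin{equation}\label{Eq: limit equation}
w_j\langle\chi,x_j\rangle\longrightarrow q(\chi,x)-\bar\lambda\langle\chi,f\rangle\qquad\text{for all }\chi\in Q_\lambda.
\end{equation}
If $\|x_j\|=1$ and $f=0$, then $w_j\to e$ along this subsequence, and $(\lambda,e)$ is a level.
\end{lemma}

\begin{proof}
Set $y_j\doteq Ux_j$ and $H_j\doteq\eta_j^{-1}(1-e^{-\eta_jH})$. Then
$$\eta_j\langle y_j,H_jy_j\rangle\leq\|y_j\|^2-\|e^{-\eta_jH}y_j\|^2=\|x_j\|^2-\|z_jx_j-\eta_jf_j\|^2=O(\eta_j).$$
Thus $H_j^{1/2}y_j$ is bounded, and $\limsup_j\|1_{H>\Lambda}\,y_j\|^2\leq C/\Lambda$ for every $\Lambda>0$. Along a subsequence, $y_j$ converges in norm to some $y\in Q$, and $H_j^{1/2}y_j$ converges weakly to $H^{1/2}y$. The limit $x=U^{-1}y$ of $x_j$ satisfies $Ux=\lambda x$, so $x\in Q_\lambda$.

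We have $U_{\eta_j}=U-\eta_jH_jU$, and $\langle\chi,Ux_j\rangle=\lambda\langle\chi,x_j\rangle$ for $\chi\in Q_\lambda$. Pairing the equation with $\chi$ and dividing by $\lambda\eta_j$ gives
$$-w_j\langle\chi,x_j\rangle+\bar\lambda\langle H_j^{1/2}\chi,H_j^{1/2}y_j\rangle=\bar\lambda\langle\chi,f_j\rangle.$$
Since $H_j^{1/2}\chi\to H^{1/2}\chi$ in norm, \eqref{Eq: limit equation} follows.

If $\|x_j\|=1$ and $f=0$, the choice $\chi=x$ shows that $w_j\to e\doteq q(x,x)$. Then \eqref{Eq: limit equation} says that $H_\lambda x=ex$.
\end{proof}

Let $c>0$ and suppose that $U_\eta$ has no eigenvalue of modulus $e^{-c\eta}$. We denote by $\Pi_\eta$ the Riesz projection for the spectrum in $|z|>e^{-c\eta}$. We denote by $B_\eta$ the operator which inverts $U_\eta$ on the range of $\Pi_\eta$ and vanishes on its kernel. In particular,
\begin{equation}\label{Eq: Pi B}
\Pi_\eta=e^{-\eta H}UB_\eta.
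\end{equation}

\begin{proposition}\label{Prop: damping}
Let $c>0$.
\begin{enumerate}
\item If $U_\eta$ has spectral radius at least $e^{-c\eta}$ along a sequence $\eta\to0^+$, then $U$ has an eigenvector of finite energy.
\item For each level $(\lambda,e)$ and all small $\eta$, $U_\eta$ has an eigenvalue $z_\eta$, with $-\eta^{-1}\log|z_\eta|\to e$.
\item Suppose that $c$ is not the energy of a level. Then there is $k\in\mathbb N$ such that, for $0<\eta\leq1/k$,
\begin{equation}\label{Eq: gap}
U_\eta\text{ has no eigenvalue }z\neq0\text{ with }\big|c+\eta^{-1}\log|z|\big|<1/k,\qquad\|B_\eta\|\leq k.
\end{equation}
As $\eta\to0^+$, $\Pi_\eta$ converges strongly to the orthogonal projection onto the span of the eigenvectors of the levels with $e<c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item \emph{1.} follows from Lemma \ref{Lem: compactness}, applied to normalized eigenvectors.

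For the other items fix a small $\epsilon>0$. To each level with $e\leq c+3$ attach the disc
$$D_{\lambda,e}\doteq\{\lambda(1-\eta w)\;|\;|w-e|<\epsilon\}.$$
For small $\epsilon$ and $\eta$ these discs have disjoint closures. We claim that, for small $\eta$,
\begin{equation}\label{Eq: resolvent}
\|(z-U_\eta)^{-1}\|\leq C_\epsilon\eta^{-1}\qquad\text{if }\big||z|-1\big|\leq(c+2)\eta\text{ and }z\text{ lies in no disc}.
\end{equation}
Since $U_\eta$ is compact, it suffices to bound $z-U_\eta$ from below. If the bound failed, we would obtain sequences as in Lemma \ref{Lem: compactness} with $\|x_j\|=1$ and $f=0$. The lemma would then place $z_j$ in one of the discs, a contradiction.

Now let $(\lambda,e)$ be a level with $e\leq c+1$, and let $z=\lambda(1-\eta w)$ with $|w-e|=\epsilon$. For $f\in\cH$, the vectors $x_\eta\doteq\eta(z-U_\eta)^{-1}f$ are bounded by \eqref{Eq: resolvent}. By \eqref{Eq: limit equation}, each of their limit points solves $(H_\lambda-w)x=\bar\lambda P_\lambda f$. Hence
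$$\eta(z-U_\eta)^{-1}\longrightarrow\bar\lambda(H_\lambda-w)^{-1}P_\lambda\qquad\text{strongly}.$$
Since $dz=-\lambda\eta\,dw$, dominated convergence shows that the Riesz projection of $D_{\lambda,e}$ converges strongly to the orthogonal projection onto $\ker(H_\lambda-e)$. In particular the disc contains an eigenvalue for small $\eta$. On the disc, $-\eta^{-1}\log|z|$ lies within $2\epsilon$ of $e$. As $\epsilon$ and $c$ are arbitrary, item \emph{2.} follows.

For item \emph{3.}, take $4\epsilon$ smaller than the distance from $c$ to the energies of the levels. The spectral gap then follows from \eqref{Eq: resolvent}. The operators $\Pi_\eta$ and $B_\eta$ are sums of integrals of $(z-U_\eta)^{-1}$ and $z^{-1}(z-U_\eta)^{-1}$ over the circles $\partial D_{\lambda,e}$ with $e<c$. These circles have length $O(\eta)$, so $B_\eta$ is bounded. The limit of $\Pi_\eta$ was computed above.
\end{proof}

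\subsection{Stability on an interval forces analyticity}

We let
$$F\doteq\{\tau\in\bR\;|\;T(\tau)\text{ has an eigenvector of finite energy}\}.$$

\begin{theorem}\label{Thm: dichotomy}
If $F$ contains an open interval, then for some $\tau_0$ in that interval $T(\tau_0)$ has an analytic eigenvector $\psi$. In this case $S\psi$ is analytic as well. If $F$ contains no open interval, then $\bR\setminus F$ is a dense $G_\delta$ set.
\end{theorem}

\begin{proof}
The set of $\tau$ for which $T(\tau)$ has a unit eigenvector of energy at most $E$ is closed. Indeed, such vectors form a compact set and $T$ is strongly continuous. Thus $F$ is a countable union of closed sets, and the last statement follows from Baire's theorem. Assume from now on that $F$ contains an open interval. We apply Proposition \ref{Prop: damping} with $U=T(\tau)$, for which $U_\eta=T(\tau-i\eta)$.

\medskip
{\bf Step 1: Uniformity.} For rational $c>0$ and $k\in\mathbb N$, let $F_{c,k}$ be the set of $\tau$ such that \eqref{Eq: gap} holds and $\Pi_\eta\neq0$ for all $0<\eta\leq1/k$.

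This set is closed. For fixed $\eta$, the operator $T(\tau-i\eta)$ is compact and norm continuous in $\tau$. An eigenvalue in the open annulus of \eqref{Eq: gap} would therefore persist for nearby $\tau$. In the absence of such an eigenvalue, $\Pi_\eta$ and $B_\eta$ are norm continuous in $\tau$. Finally, a non-zero projection has norm at least $1$.

The sets $F_{c,k}$ cover $F$. To see this, choose $c$ above the lowest energy of a level and different from all such energies, and apply Proposition \ref{Prop: damping}. By Baire's theorem, some $F_{c,k}$ contains an open subinterval $I$ of the given interval.

\medskip
{\bf Step 2: Reflection.} On the rectangle $\{\tau-i\eta\;|\;\tau\in I,\ 0<\eta<1/k\}$, denote the Riesz projection by $\Pi(\zeta)$. It is holomorphic, because of the spectral gap. By \eqref{Eq: Pi B} and \eqref{Eq: gap},
\begin{equation}\label{Eq: tail}
1\leq\|\Pi(\zeta)\|\leq k,\qquad\|1_{H\geq\Lambda}\Pi(\zeta)\|\leq ke^{-|\Im\zeta|\Lambda}.
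\end{equation}

Let $\tau\in I$. By item \emph{2.} of Proposition \ref{Prop: damping}, $c$ is not the energy of a level of $T(\tau)$. By item \emph{3.}, $\Pi(\tau-i\eta)$ converges strongly as $\eta\to0^+$. The limit $\Pi(\tau)$ is an \emph{orthogonal} projection of finite rank which commutes with $T(\tau)$.

Hence, for each $x\in\cH$, the bounded holomorphic function $\langle x,\Pi(\zeta)x\rangle$ has real boundary values on $I$. By the Schwarz reflection principle and polarization, the formula $\Pi(\bar\zeta)\doteq\Pi(\zeta)^*$ continues $\Pi$ across $I$. The continuation is weakly holomorphic, hence holomorphic in norm, and it is bounded by $k$. By norm continuity, $\Pi(\tau)\neq0$ on $I$.

\medskip
{\bf Step 3: Decay in energy.} Fix $\tau_0\in I$ and a closed disc of radius $r$, centred at $\tau_0$, on which $\Pi$ is holomorphic. The function $\log\|1_{H\geq\Lambda}\Pi(\zeta)\|$ is subharmonic. On the upper half of the boundary circle it is at most $\log k$. On the lower half it is at most $\log k-|\Im\zeta|\Lambda$, by \eqref{Eq: tail}. The mean value inequality gives
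$$\|1_{H\geq\Lambda}\Pi(\tau_0)\|\leq ke^{-r\Lambda/\pi}\qquad\text{for all }\Lambda>0.$$
Thus the range of $\Pi(\tau_0)$ consists of analytic vectors. It is finite dimensional, non-zero and invariant, so it contains an eigenvector $\psi$ of $T(\tau_0)$. If $\lambda$ is the eigenvalue, then $S\psi=\lambda e^{i\tau_0H}\psi$ is analytic.
\end{proof}

\subsection{Heating in local quantum field theories}\label{Sec: local}

Locality excludes the first alternative of Theorem \ref{Thm: dichotomy}.

\begin{assumption}\label{Ass: local}
There is a unital $*$-algebra $\cA$ of bounded operators whose translates $\cA(t)=e^{itH}\cA e^{-itH}$, $t\in\bR$, together act irreducibly. The operator $S$ commutes with $\cA(t)$ for $t$ in an open interval $J$, and it is not a multiple of the identity.
\end{assumption}

\begin{proposition}\label{Prop: rigidity}
Under Assumption \ref{Ass: local}, there is no $\psi\neq0$ such that both $\psi$ and $S\psi$ are analytic.
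\end{proposition}

\begin{proof}
Suppose that $\psi,S\psi\in\dom e^{\delta H}$ and $\psi\neq0$. For $A_1,\dots,A_n\in\cA$ set
$$X(t)\doteq e^{it_1H}A_1e^{i(t_2-t_1)H}A_2\cdots A_ne^{-it_nH},\qquad t\in\bR^n.$$
These operators span an irreducible unital $*$-algebra. They commute with $S$ when $t\in J^n$.

For $\varphi\in\dom e^{\delta H}$, the function $X(t)\varphi$ extends holomorphically to the wedge
$$0<\Im t_1<\dots<\Im t_n<\delta,$$
and it is continuous up to $\bR^n$. A function with these properties which vanishes on $J^n$ vanishes on $\bR^n$, by the edge-of-the-wedge theorem.

Apply this first to $\langle S\psi,X(t)S\psi\rangle-\langle\psi,X(t)\psi\rangle$. It follows that $\psi$ and $S\psi$ define the same functional on an irreducible algebra. Hence $S\psi=\mu\psi$ for some $\mu\in\mathbb C$.

Apply it next to $(S-\mu)X(t)\psi$, which equals $X(t)(S-\mu)\psi=0$ on $J^n$. The vectors $X(t)\psi$, $t\in\bR^n$, span a dense subspace. Thus $S=\mu$, a contradiction.
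\end{proof}

\begin{theorem}\label{Thm: heating}
Under Assumption \ref{Ass: local}, $F$ contains no interval, and $\bR\setminus F$ is a dense $G_\delta$ set. For $\tau\notin F$ and every density matrix $\rho$,
$$\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\operatorname{Tr}\big(H\,T(\tau)^k\rho\,T(\tau)^{-k}\big)=+\infty.$$
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{Thm: dichotomy} and Proposition \ref{Prop: rigidity}.

Suppose that the averaged energy is bounded along a subsequence. Density matrices of bounded energy form a compact set in trace norm. Hence the averages of $T(\tau)^k\rho\,T(\tau)^{-k}$ have a limit point, which has finite energy and commutes with $T(\tau)$. Its eigenspace for any non-zero eigenvalue is finite dimensional, invariant under $T(\tau)$ and contained in $Q$. Therefore $\tau\in F$.
\end{proof}

\begin{example}
By Proposition \ref{Prop: locality}, Assumption \ref{Ass: local} holds for every short, non-trivial pulse. It also holds in every irreducible conformal net on the circle whose conformal Hamiltonian has finite-dimensional eigenspaces, for instance in the unitary minimal models. There $S$ can be any non-scalar unitary operator in the algebra of a non-dense interval. One takes for $\cA$ the algebra of an interval at positive distance from it. Irreducibility follows from additivity, since $H$ generates the rotations.
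\end{example}

\section{Particle creation}\label{Sec: creation}

We return to the Klein-Gordon field. For a free field the vacuum amplitude has no zeros for complex periods. This lets us pass from Baire category to Lebesgue measure and obtain a rate.

\subsection{The vacuum amplitude}

We recall the standard formulae for Gaussian vectors, see \cite{Ber66} and \cite[Ch. 11]{DG13}. The dot denotes the bilinear pairing on $\fh=\ell^2$. For $f\in\fh$ and a symmetric Hilbert--Schmidt matrix $Y$ with $\|Y\|<1$, set
$$e_{Y,f}\doteq\exp\big(\tfrac12a^*\!\cdot Ya^*+f\cdot a^*\big)\Omega.$$
Then $\langle\Omega,e_{Y,f}\rangle=1$, the vectors $e_{0,f}$ are total in $\cF$, and
\begin{equation}\label{Eq: Gaussian norm}
\|e_{Y,f}\|^2\leq\det(1-Y^*Y)^{-1/2}\exp\Big(\frac{\|f\|^2}{1-\|Y\|}\Big).
\end{equation}

Let $V$ implement a symplectic map whose antilinear part is trace class, with singular values $\sinh s_i$. The singular values of the symplectic map itself are $e^{\pm s_i}$. There are a contraction $K$ and symmetric matrices $Z,Z'$, both with singular values $\tanh s_i$, such that, with $v\doteq\langle\Omega,V\Omega\rangle$,
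\begin{gather}
|v|=\prod_i(\cosh s_i)^{-1/2}=\det(1-Z^*Z)^{1/4},\qquad Ve_{0,f}=v\,e^{f\cdot Z'f/2}\,e_{Z,Kf},\label{Eq: Gaussian 1}\\
Ve_{Y,0}=v\det(1-Z'Y)^{-1/2}e_{Y',0},\qquad Y'=Z+KY(1-Z'Y)^{-1}K^T,\quad\|Y'\|<1.\label{Eq: Gaussian 2}
\end{gather}
From now on $v,K,Z,Z'$ refer to $V=S$. We set
$$a_n(\zeta)\doteq\langle\Omega,T(\zeta)^n\Omega\rangle,\qquad D_n(\zeta)\doteq-\log|a_n(\zeta)|.$$

\begin{lemma}\label{Lem: Poisson}
There is $C_0$ such that $0\leq D_n(\zeta)\leq C_0n$ for $\Im\zeta\leq0$, and
\begin{equation}\label{Eq: Poisson}
D_n(\tau-i\eta)=\frac1\pi\int_\bR\frac{\eta\,D_n(\sigma)}{(\tau-\sigma)^2+\eta^2}\,d\sigma\qquad(\eta>0).
\end{equation}
Moreover, the following sum rule holds for every $n$:
\begin{equation}\label{Eq: sum rule}
\lim_{\ell\to\infty}\frac1\ell\int_0^\ell\log|\langle\Omega,T(\tau)^n\Omega\rangle|\,d\tau=n\log|\langle\Omega,S\Omega\rangle|.
\end{equation}
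\end{lemma}

\begin{proof}
Let $E\doteq e^{-i\zeta\omega}$, which is a contraction. Then $e^{-i\zeta H}e_{Y,0}=e_{EYE,0}$. By \eqref{Eq: Gaussian 2}, $T(\zeta)^n\Omega=a_ne_{Y_n,0}$ with $Y_0=0$, $\|Y_n\|<1$ and
\begin{equation}\label{Eq: recursion}
a_{n+1}=a_n\,v\det(1-Z'Y_n)^{-1/2},\qquad Y_{n+1}=E\big(Z+KY_n(1-Z'Y_n)^{-1}K^T\big)E.
\end{equation}
By Proposition \ref{Prop: implementation}, $Z'$ is trace class and $\|Z'\|<1$. Hence
$$\big|\log|\det(1-Z'Y_n)|\big|\leq\frac{\|Z'\|_1}{1-\|Z'\|},$$
uniformly in $n$ and $\zeta$. This gives the upper bound on $D_n$, and the lower bound holds because $T(\zeta)$ is a contraction. Thus $D_n$ is bounded, harmonic for $\Im\zeta<0$ and continuous up to the real axis, which proves \eqref{Eq: Poisson}.

As $\eta\to\infty$ we have $\|E\|\to0$, so $a_n\to v^n$. On the real axis $D_n$ is almost periodic, since $H$ has pure point spectrum and $a_n$ is bounded away from zero. Its mean value is therefore the limit of \eqref{Eq: Poisson} as $\eta\to\infty$. This is \eqref{Eq: sum rule}.
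\end{proof}

For a short, non-trivial pulse the right-hand side of \eqref{Eq: sum rule} is strictly negative, by Proposition \ref{Prop: rigidity} applied to $\psi=\Omega$. The next lemma shows that the vacuum cannot decay exponentially along a subsequence only.

\begin{lemma}\label{Lem: liminf}
If $\tau\in\bR$ and $\gamma(\tau)=0$, then $D_n(\tau)/n\to0$.
\end{lemma}

\begin{proof}
Let $s_i(n)$ be the parameters of $V=T(\tau)^n$, and set $d_n\doteq\sum_is_i(n)$. The matrix $Y_n$ has singular values $\tanh s_i(n)$, and $D_n=\frac12\sum_i\log\cosh s_i(n)$. The identity $s=\log\cosh s+\log(1+\tanh s)$ and \eqref{Eq: Gaussian 1} give
\begin{equation}\label{Eq: comparison}
2D_n\leq d_n\leq2D_n+\|Y_n\|_1,\qquad\|Y_n\|_2^2\leq4D_n.
\end{equation}
The sequence $d_n$ is subadditive. Indeed, the product of the $k$ largest singular values of an operator is the norm of its $k$-th exterior power, which is submultiplicative. Hence $d_n/n$ converges.

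By \eqref{Eq: recursion}, $Y_{n+1}=(EK)Y_n(EK)^T+\Delta_n$, where
$$\Delta_n\doteq E\big(Z+KY_nZ'Y_n(1-Z'Y_n)^{-1}K^T\big)E.$$
Fix $\epsilon>0$ and approximate $Z$ and $Z'$ in trace norm by matrices of finite rank. This gives an integer $r$, independent of $n$, such that $\Delta_n$ lies within $\epsilon$ in trace norm of a matrix of rank at most $r$. Since $EK$ is a contraction, $Y_n$ lies within $\epsilon n$ of a matrix of rank at most $rn$.

Estimating the first $rn$ singular values of $Y_n$ by the Cauchy--Schwarz inequality, we obtain $\|Y_n\|_1\leq\sqrt{rn}\,\|Y_n\|_2+\epsilon n$. By \eqref{Eq: comparison},
$$\frac{d_n}{n}\leq\frac{2D_n}{n}+2\sqrt{\frac{rD_n}{n}}+\epsilon.$$
Along a subsequence $D_n/n\to0$, so $\lim d_n/n\leq\epsilon$. As $\epsilon$ is arbitrary, $d_n/n\to0$, and therefore $D_n/n\to0$.
\end{proof}

\subsection{Absence of stable windows}

\begin{theorem}\label{Thm: Casimir}
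Consider a cavity as in Assumption \ref{Ass: cavity} and a short, non-trivial pulse.
\begin{enumerate}
\item The Borel set $\{\gamma>0\}$ meets every open interval in a set of positive Lebesgue measure.
\item If $\gamma(\tau)>0$, then $T(\tau)$ has purely absolutely continuous spectrum, and for every density matrix $\rho$ on $\cF$,
$$\lim_{n\to\infty}\operatorname{Tr}\big(1_{\cN>\gamma(\tau)n}\,T(\tau)^n\rho\,T(\tau)^{-n}\big)=1.$$
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} Suppose that $\gamma=0$ almost everywhere on an open interval $I$. By Lemma \ref{Lem: liminf}, $D_n/n\to0$ almost everywhere on $I$. Fix any $\tau\in I$. Lemma \ref{Lem: Poisson} and dominated convergence give
$$\limsup_{n\to\infty}\frac{D_n(\tau-i\eta)}{n}\leq\frac{C_0}{\pi}\int_{\bR\setminus I}\frac{\eta\,d\sigma}{(\tau-\sigma)^2}\leq c_\tau\eta,$$
with $c_\tau$ independent of $\eta$. Since $|a_n|\leq\|T^n\|$, the spectral radius of $T(\tau-i\eta)$ is at least $e^{-c_\tau\eta}$ for every $\eta>0$.

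By item \emph{1.} of Proposition \ref{Prop: damping}, $T(\tau)$ has an eigenvector of finite energy. Thus $I\subset F$. This contradicts Theorem \ref{Thm: heating}, which applies by Proposition \ref{Prop: locality}.

\medskip
\emph{2.} Apply \eqref{Eq: Gaussian 1} to $V=T(\tau)^n$. Observe that $2^{-\cN/2}e_{Y,f}=e_{Y/2,f/\sqrt2}$. By \eqref{Eq: Gaussian norm} and the inequality $1-x/4\geq(1-x)^{1/4}$ on $[0,1)$,
\begin{equation}\label{Eq: escape}
\|2^{-\cN/2}T(\tau)^ne_{0,f}\|\leq e^{\|f\|^2}|a_n|\det\big(1-\tfrac14Y_n^*Y_n\big)^{-1/4}\leq e^{\|f\|^2}|a_n|^{3/4}.
\end{equation}
For large $n$ we have $|a_n|^{3/4}\leq e^{-\gamma n/2}$, where $\gamma=\gamma(\tau)$.

Since $e_{0,f}\in\dom2^{\cN/2}$, the coefficients $\langle e_{0,f},T(\tau)^ne_{0,f}\rangle$ decay exponentially. The spectral measure of $e_{0,f}$ is therefore absolutely continuous. These vectors are total, so the spectrum is purely absolutely continuous.

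Finally, \eqref{Eq: escape} yields
$$\|1_{\cN\leq\gamma n}T(\tau)^ne_{0,f}\|\leq2^{\gamma n/2}e^{-\gamma n/2}e^{\|f\|^2}\longrightarrow0.$$
By density, the contractions $1_{\cN\leq\gamma n}T(\tau)^n$ tend to zero strongly. This proves the statement for every density matrix.
\end{proof}

Since $H\geq\omega_1\cN$, the energy also grows at least linearly when $\gamma(\tau)>0$.

\subsection{Hadamard states and long pulses}

Consider a two-point function on the periodically driven cavity, that is, a positive bisolution of \eqref{Eq: problem} with the canonical antisymmetric part. We call it \emph{Hadamard up to the boundary} if, during some pause, it differs from the two-point function of the static ground state by a function which is smooth up to the boundary. Compare \cite[Sec. 4]{CDJ26}.

\begin{corollary}\label{Cor: Hadamard}
Consider a short, non-trivial pulse, and let $\tau>L$ lie in $\{\gamma>0\}$ or in the dense $G_\delta$ set $\bR\setminus F$. Then no two-point function which is Hadamard up to the boundary is invariant under $t\mapsto t+\tau$.
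\end{corollary}

\begin{proof}
The smooth difference satisfies the equation and the boundary condition in both entries. Hence its coefficients in the modes $u_j,\bar u_j$ decay rapidly. The associated quasi-free state thus has finite particle number and finite energy. It is therefore given by a density matrix $\rho$ on $\cF$, see \cite[Thm. 5.2.14]{BR97}.

Invariance means that $\rho$ commutes with $T(\tau)$. Then $T(\tau)$ has an eigenvector of finite energy, so $\tau\in F$. By Theorem \ref{Thm: Casimir}, also $\gamma(\tau)=0$.
\end{proof}

It is enough that one pulse in each cycle be short.

\begin{corollary}\label{Cor: dense}
Let an arbitrary pulse be repeated with period $\tau_0>L$. Insert in the interior of each pause a copy of a short, non-trivial pulse, however weak, and lengthen both resulting pauses by $s$. Then Theorem \ref{Thm: Casimir} holds for the evolution over one cycle, as a function of $s$. In particular, motions with at least linear particle creation in every state are $C^\infty$-dense among the periodic motions with a phase of rest.
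\end{corollary}

\begin{proof}
Let $S_1$ and $S_2$ implement the given pulse and the inserted one. The evolution over a cycle is $T_2(s)T_1(s)$, where $T_i(s)=e^{-i(s+\tau_i)H}S_i$ and $\tau_1+\tau_2=\tau_0$. On $\cF\oplus\cF$ define
$$\widehat T(s)(\psi_1,\psi_2)\doteq\big(T_2(s)\psi_2,\,T_1(s)\psi_1\big).$$
This operator has the form \eqref{Eq: Floquet}, with Hamiltonian $H\oplus H$, and $\widehat T^2=T_2T_1\oplus T_1T_2$.

An eigenvector of $\widehat T(s)$, for real $s$, has $\psi_2\neq0$. If it were analytic, so would be $\psi_2$ and $S_2\psi_2$, contrary to Proposition \ref{Prop: rigidity}. By Theorem \ref{Thm: dichotomy}, there is no interval on which $\widehat T(s)$ always has an eigenvector of finite energy.

Now set $a_n=\langle\Omega,(T_2T_1)^n\Omega\rangle$. The bound and the Poisson formula of Lemma \ref{Lem: Poisson} follow by applying \eqref{Eq: recursion} twice per cycle. Lemma \ref{Lem: liminf} and item \emph{2.} of Theorem \ref{Thm: Casimir} concern the powers of a single implementer with trace class antilinear part, so they apply unchanged.

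For complex $s$, the spectral radius of $\widehat T(s)^2$ is at least that of $T_2(s)T_1(s)$. The proof of item \emph{1.} therefore goes through, with Proposition \ref{Prop: damping} applied to $\widehat T$. The last statement follows by taking $s$ and the inserted pulse small.
\end{proof}

\appendix

\section{Proof of Proposition \ref{Prop: implementation}}\label{App: A}

We show that the pulse does not mix high positive and negative frequencies. Only regularity in time is needed, so reflected rays play no role.

\paragraph{Step 1 -- Fixing the wall:} A partition of unity gives a timelike vector field $X$ on $\cM$, tangent to $\partial\cM$, with $Xt=1$ and $X=\partial_t$ for $t\notin[-1,L+1]$. Its flow identifies $\cM$ with $\bR\times\Sigma$, in such a way that $X$ becomes $\partial_t$. Let $\mathcal V$ be $H^1(\Sigma)$ in the Robin case and $H^1_0(\Sigma)$ in the Dirichlet case. With a source $f$, the problem takes the weak form
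\begin{equation}\label{Eq: weak}
\int_{\bR\times\Sigma}\big(c^{\mu\nu}\partial_\mu w\,\partial_\nu\varphi+c\,w\varphi\big)+\int_{\bR\times\partial\Sigma}c_\partial\,w\varphi=\int_\bR\langle f,\varphi\rangle\,dt,\qquad\varphi\in C_0^\infty(\bR;\mathcal V).
\end{equation}
The coefficients are smooth, and independent of $t$ on each of the half-lines $t\leq-1$ and $t\geq L+1$. Since $dt$ and $\partial_t$ are timelike, $c^{00}<0$ and the spatial block $c^{ij}$ is positive definite.

\paragraph{Step 2 -- Energy estimates:} Testing \eqref{Eq: weak} with $\partial_t\bar w$, the mixed terms cancel up to derivatives of the coefficients. One obtains a Gr\"onwall inequality for $\|w\|_{\mathcal V}^2+\|\partial_tw\|^2_{L^2}$. The boundary term is controlled by the trace inequality, and a source in $C^1(\bR;\mathcal V')$ by an integration by parts in $t$. The same estimates hold after differentiating the equation in $t$.

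The Galerkin method, as in \cite[Ch. 3, Sec. 8]{LM72} and \cite[App. B]{CDJ26}, then gives two standard facts.
\begin{enumerate}
\item The Cauchy problem is well posed in $\mathcal V\times L^2(\Sigma)$.
\item Let $w\in L^2_{\rm loc}(\bR;\mathcal V)\cap H^1_{\rm loc}(\bR;L^2)$ solve \eqref{Eq: weak} with $f\in C^\infty(\bR;\mathcal V')$. If $w\in C^\infty(I;\mathcal V)$ on some open interval $I$, then $w\in C^\infty(\bR;\mathcal V)$. Its seminorms are bounded by those of $f$ and of $w|_I$.
\end{enumerate}
By elliptic regularity, solutions of the homogeneous problem which are smooth in $t$ are smooth up to the boundary.

\paragraph{Step 3 -- Frequency splitting:} Let $u$ be the solution equal to $u_k$ before the pulse. By Step 2,
$$\sup_{t\in\bR}\big(\|u(t)\|_{\mathcal V}+\|\partial_tu(t)\|_{L^2}\big)\leq C\omega_k^{1/2}.$$
All the bounds in this step are $O(\omega_k^{1/2})$, with constants independent of $k$.

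Choose $b\in C^\infty(\bR)$ with $b=0$ on $(-\infty,0]$ and $b=1$ on $[\omega_1,\infty)$. Set $w\doteq b(D_t)u$, where $D_t=-i\partial_t$. The convolution kernel $\check b$ has the property that $t\,\check b(t)$ is a Schwartz function, because $b'\in C_0^\infty(\bR)$. Hence $b(D_t)$ is defined on bounded functions, $w$ belongs to the class in Step 2, and $b(D_t)$ is smoothing in $t$ away from the support of its argument.

For each coefficient $c$ in \eqref{Eq: weak}, the commutator $[c,b(D_t)]$ has the kernel
$$\big(c(t,x)-c(t',x)\big)\,\check b(t-t').$$
It is smooth in $(t,t')$ and, with all its derivatives, rapidly decreasing in $t-t'$. The commutator therefore maps $L^\infty(\bR;L^2)$ to $C^\infty(\bR;L^2)$, both on $\Sigma$ and on $\partial\Sigma$. Consequently $w$ solves \eqref{Eq: weak} with a source $f\in C^\infty(\bR;\mathcal V')$.

Since $b(D_t)u_k=0$ and $u-u_k$ vanishes for $t<-1$, the function $w$ is smooth in $t$ for $t<-2$. By Step 2, $w\in C^\infty(\bR;\mathcal V)$.

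For $t>L+1$ we have $u=Ru_k$. Hence, for $t>L+2$, the function $w$ differs from
$$b(D_t)Ru_k=\sum_j\beta_{jk}\bar u_j$$
by a function which is smooth in $t$. Estimating the time derivatives of this sum in $L^2(\Sigma)$, we find
$$|\beta_{jk}|\leq C_p\,\omega_j^{-p}\,\omega_k^{1/2}\qquad\text{for all }p.$$

\paragraph{Step 4 -- Conclusion:} The same argument applies backwards in time to $R^{-1}$. Since $R$ is symplectic, the corresponding coefficients of $R^{-1}$ have modulus $|\beta_{kj}|$. Hence also $|\beta_{jk}|\leq C_p\,\omega_k^{-p}\omega_j^{1/2}$. Together the two bounds give the stated decay. By Weyl's law $\sum_{j,k}|\beta_{jk}|<\infty$, so $\beta$ is trace class.

Conservation of the symplectic form gives $\|\alpha\xi\|^2=\|\xi\|^2+\|\beta\xi\|^2$ for finitely supported $\xi$. Thus $\alpha$ is bounded, and the same holds for $R^{-1}$. So $R$ extends to a bounded, invertible symplectic map of $\fh$. Its antilinear part is Hilbert--Schmidt, and Shale's theorem \cite{Sha62} provides the operator $S$. \qed

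\end{document}
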